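\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The minimum number of triangles in graphs\\ with spectral radius at least $3n/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Razborov's theorem determines asymptotically the least number of triangles in a graph of given order and size. When the size is replaced by the spectral radius $\lambda$, the sharp results in the literature concern $n$-vertex graphs with $\lambda=n/2+O(1)$. We solve the spectral problem asymptotically for all $\lambda\ge 3n/4$, and we determine the extremal graphs up to $o(n^2)$ edges. There are three regimes, separated by $\lambda\approx0.8936n$ and $\lambda=(1+\sqrt3)n/3$. In the first, the extremal graph is the join of a clique and a balanced complete bipartite graph. In the last, it is a complete split graph. In between, no complete multipartite graph is even asymptotically extremal, in contrast with Razborov's theorem.
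\end{abstract}

\section{Introduction}

All graphs are simple. We write $e(G)$, $t(G)$ and $\lambda(G)$ for the number of edges, the number of triangles and the adjacency spectral radius of a graph $G$. The complete and the edgeless graphs on $n$ vertices are $K_n$ and $I_n$, and $T_{n,2}$ is the balanced complete bipartite graph. The join and the disjoint union of two graphs are denoted by $G\vee H$ and $G\cup H$. We omit floors in the sizes of vertex sets.

\subsection{Triangles in graphs of given size}

Rademacher (see \cite{Erd}) showed that an $n$-vertex graph with more than $n^2/4$ edges has at least $\lfloor n/2\rfloor$ triangles. The Erd\H{o}s--Rademacher problem asks for the minimum of $t(G)$ for every order and size. Goodman \cite{Goo} proved that $e(G)=\alpha n^2/2$ implies
\begin{equation}\label{goodman}
t(G)\ge \alpha(2\alpha-1)\,n^3/6 .
\end{equation}
Lov\'asz and Simonovits \cite{LS} solved the problem for sizes slightly above a Tur\'an number. Razborov confirmed the asymptotic answer that they had conjectured.

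\begin{theorem}[Razborov \cite{Raz}, 2008]\label{razborov}
Among graphs with $n$ vertices and a given edge density, the number of triangles is minimized, up to $o(n^3)$, by a complete multipartite graph in which all parts, except possibly one smaller part, have the same size.
\end{theorem}

Nikiforov \cite{Nik} and Reiher \cite{Rei} extended this to larger cliques. Liu, Pikhurko and Staden \cite{LPS} found the exact minimum for large graphs with density bounded away from one.

\subsection{Triangles in graphs of given spectral radius}

Since $\lambda(G)\ge 2e(G)/n$, a lower bound on the spectral radius is a weaker assumption than the corresponding bound on the size. Bollob\'as and Nikiforov \cite{BN} proved that a graph with spectral radius $\lambda$ satisfies
\begin{equation}\label{bn}
t(G)\ge\frac{n^2}{12}\Bigl(\lambda-\frac n2\Bigr)\qquad\text{and}\qquad t(G)\ge\frac{\lambda(\lambda^2-e(G))}{3}.
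\end{equation}
Ning and Zhai \cite{NZ} obtained the sharp count under the condition $\lambda(G)\ge\lambda(T_{n,2})$. Li, Lu and Peng then proved a spectral form of Rademacher's theorem.

\begin{theorem}[Li--Lu--Peng \cite{LLP}, 2024]
Let $T_{n,2}^+$ be $T_{n,2}$ with an edge added to a largest part. If $G\ne T^+_{n,2}$ has $n$ vertices and $\lambda(G)\ge\lambda(T_{n,2}^+)$, then $t(G)>\lfloor n/2\rfloor$.
\end{theorem}

They also proposed a version with $q$ added edges. It was proved for $q=O(\sqrt n)$ by Li, Feng and Peng \cite{LFP}. Fang, Li, Lin and Ma \cite{FLLM} treated color-critical graphs and a linear range of $q$, and sharp thresholds were found by Chen and Li \cite{CL} and by Wu and Lu \cite{WL}. For bounds in terms of the size rather than the order, see \cite{CLT}.

For triangles, all these sharp results with given order concern $\lambda=n/2+O(1)$, where only $O(n^2)$ triangles are forced. The counterpart of Theorem~\ref{razborov} is the following question.

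\begin{problem}\label{prob}
Given $\alpha\in(1/2,1]$, what is the least triangle density of a large $n$-vertex graph with spectral radius $\alpha n$, and which graphs attain it?
\end{problem}

We answer Problem~\ref{prob} for every $\alpha\ge3/4$.

\section{Main results}

\subsection{A spectral triangle density theorem}

Consider the graphs
\[
G_1=I_{an}\vee I_{an}\vee K_{(1-2a)n},\qquad
G_2=I_{an}\vee\bigl(K_{cn}\cup I_{(1-a-c)n}\bigr),\qquad
G_3=I_{an}\vee K_{(1-a)n}.
\]
Choose $a>0$ and $c$ so that the spectral radius is $(\alpha+o(1))n$, and in $G_2$ use the remaining freedom to minimize the number of triangles. Then $t(G_i)=(\varphi_i(\alpha)+o(1))n^3/6$, where
\begin{align*}
\varphi_1(\alpha)&=1-6a^2+4a^3\quad\text{with }\ 2a^2=(1-\alpha)(\alpha+a),\\
\varphi_2(\alpha)&=\min\Bigl\{c^3+3ac^2:\ a>0,\ 0\le c<\alpha,\ a+c\le1,\ 1-a+\frac{c^2}{\alpha-c}=\frac{\alpha^2}{a}\Bigr\},\\
\varphi_3(\alpha)&=1-3a^2+2a^3\quad\text{with }\ a^2=(1-\alpha)(\alpha+a).
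\end{align*}

\begin{theorem}\label{main}
Let $\alpha_2=(1+\sqrt3)/3\approx0.9107$. There is a constant $\alpha_1<\alpha_2$, numerically $\alpha_1\approx0.8936$, with the following property. Put $\varphi=\varphi_1$ on $[3/4,\alpha_1]$, $\varphi=\varphi_2$ on $[\alpha_1,\alpha_2]$, and $\varphi=\varphi_3$ on $[\alpha_2,1]$. If $G$ is a graph on $n$ vertices with $\lambda(G)=\alpha n\ge 3n/4$, then
\[
t(G)\ge\varphi(\alpha)\,\frac{n^3}{6}.
\]
The bound is asymptotically sharp for every $\alpha\in[3/4,1]$. Moreover, if $\lambda(G)=(\alpha+o(1))n$ and $t(G)=(\varphi(\alpha)+o(1))n^3/6$, then $G$ differs in $o(n^2)$ edges from $G_1$, $G_2$ or $G_3$, according to the interval containing $\alpha$. At $\alpha=\alpha_1$ both $G_1$ and $G_2$ occur.
\end{theorem}

Section~\ref{sec3} contains the variational lemmas and a plan of the proof. The proof is in Section~\ref{sec4}, and Section~\ref{sec5} has some closing comments.

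\subsection{Remarks on Theorem~\ref{main}}

The inequality holds for every $n$, with no error term. At $\alpha=3/4$ it gives the density $47/128$, whereas (\ref{bn}) together with $e(G)\le\lambda n/2$ gives $36/128$. At the other end,
\begin{equation}\label{nearone}
\varphi_3(1-\delta)=1-3\delta-\delta^{3/2}+O(\delta^2),
\end{equation}
while the minimum in the edge problem is $1-3\delta+O(\delta^2)$. The infinitely many pieces of Razborov's curve are replaced by three.

For $\alpha_1<\alpha<\alpha_2$ all three parts of $G_2$ have linear size. Hence every complete multipartite graph with that spectral radius exceeds the minimum by $\Omega(n^3)$ triangles. For example, $\varphi_1(0.9)\approx0.71275$ and $\varphi_3(0.9)\approx0.71259$, while $G_2$ with $a=0.34$ has density about $0.71253$.

The extremal structure jumps at $\alpha_1$ and changes continuously at $\alpha_2$. The extremal graph at $\alpha_2$ is $I_{n/3}\vee K_{2n/3}$, which is also the graph of maximum spread \cite{BRTU}.

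\section{Lemmas and outline of the proof}\label{sec3}

We use graphons; see \cite{Lov}. The idea of differentiating at an extremal limit object comes from Razborov \cite{Raz}, and graphons were applied to an eigenvalue problem in \cite{BRTU}. A condition like Lemma~\ref{var}(a) appears in \cite{RS} for entropy maximizers. The exchange arguments below are infinitesimal forms of the operations of Zykov \cite{Zyk} and Kelmans \cite{Kel}.

A graph $G$ defines a graphon with largest eigenvalue $\lambda(G)/n$ and triangle density $6t(G)/n^3$. Both parameters are continuous on the compact space of graphons. So it suffices to find all graphons of least triangle density with a given largest eigenvalue $\alpha\in[3/4,1)$. The statement on $o(n^2)$ edges then follows, because convergence in cut norm to a $\{0,1\}$-valued graphon implies convergence in $L^1$.

Let $W$ be a graphon on $V=[0,1]$ with largest eigenvalue $\alpha\ge3/4$. Let $\mu$ be Lebesgue measure multiplied by $1/\alpha$, and call $|Z|=\mu(Z)$ the \emph{mass} of $Z$. Inner products and the operator $W$ refer to $\mu$. Thus the largest eigenvalue is $1$, and
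\[
m:=|V|=1/\alpha=1+\eps,\qquad 0\le\eps\le 1/3 .
\]
The triangle density is $\alpha^3\tau$, where $\tau=\operatorname{tr}W^3$. Fix $x\ge0$ with $Wx=x$ such that $d\xi=x\,d\mu$ is a probability measure. Write $\xi(f)=\int f\,d\xi$ and $e(f)=\langle f,Wf\rangle$, and identify sets with their indicators. The row $W_u=W(u,\cdot)$ satisfies $x(u)=\xi(W_u)\le1$.

A \emph{type} is an element of the support of the image of $\mu$ under the map $u\mapsto W_u\in L^2$. For a type $f$ we put $x_f=\xi(f)$, and we call $\{u:W_u=f\}$ its \emph{class}. By the symmetry of $W$, every type is constant on every class. A finitely supported real function $\delta$ on the types is \emph{admissible} if $\sum\delta_f=\sum\delta_fx_f^2=0$.

To control a Lagrange multiplier, we add a penalty to $\tau$. Let
\[
h(\eps)=\begin{cases}0.08\sqrt{12\eps},&\eps\le1/12,\\ \max\{0.08,\ 0.6\eps+0.02\},&\eps\ge1/12,\end{cases}
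\qquad H(\eps)=3\int_0^\eps h .
\]
On $(0,1/3]$ we have $h(\eps)\ge0.6\eps$ and $H(\eps)>\eps^2$. Fix $\eps_0\in(0,1/3]$. We call $W$ \emph{optimal} if it minimizes $\tau+H(\eps)$ subject to $\eps\le\eps_0$. Optimal graphons exist, and each of them minimizes $\tau$ for its own value of $\eps$. \emph{From now on $W$ is optimal.}

\begin{lemma}\label{var}
We have $\eps>0$. There are $r>0$ and $k\ge h(\eps)$, with $k=h(\eps)$ if $\eps<\eps_0$, such that the following hold for
\[
b(f,g)=r\xi(f)\xi(g)-\langle f,Wg\rangle,\qquad b(f)=b(f,f),\qquad M(f,g)=r\xi(f)\xi(g)-\langle f,g\rangle .
\]
\begin{itemize}
\item[(a)] $b(f)\le k$ for all measurable $f:V\to[0,1]$, with equality for every type.
\item[(b)] Let $\delta$ be admissible, $z=\sum\delta_fx_ff$ and $M^+=\max\{M,0\}$. For every bounded $\psi$,
\begin{equation}\label{second}
\sum_{f,g}\delta_f\delta_gM^+(f,g)+r\bigl(2\langle z,\psi\rangle-\|\psi\|^2+e(\psi)\bigr)\le0 .
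\end{equation}
In particular,
\begin{equation}\label{second2}
\sum_{f,g}\delta_f\delta_gM^+(f,g)+r\int z^2\,d\xi\le0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{nearone}), the limit of $G_3$ has $\tau=1-\eps^{3/2}+O(\eps^2)$, while $H(\eps)<0.6\eps^{3/2}$ for small $\eps$. So the optimum is less than $1$, whence $\eps>0$ and $\tau<1-\eps^2$. By (\ref{goodman}), a regular graphon has $\tau\ge1-\eps^2$. Hence $x$ is not constant.

Put $Q=e(x)-\|x\|^2$. If we change $(\mu,W,x)$ and keep $Q=0$, then the largest eigenvalue stays at least $1$, and rescaling it to $1$ increases neither $\tau$ nor $m$. Thus $(\mu,W,x)$ minimizes $\tau+H(m-1)$ subject to $Q=0$ and $m\le1+\eps_0$.

We may replace $\mu$ by $(1+\theta\phi)\mu$ with $\phi$ bounded. We may also add new vertices of mass $\theta\ge0$, with row $f$ and with $x$-value $\xi(f)$. The first variations of $(\tau,Q,m)$ are
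\[
\Bigl(3\int\phi(u)e(W_u)\,d\mu,\ \int\phi x^2\,d\mu,\ \int\phi\,d\mu\Bigr)\qquad\text{and}\qquad\bigl(3e(f),\ \xi(f)^2,\ 1\bigr).
\]
As $x$ is not constant, variations of the first kind move $(Q,m)$ in every direction. So there are multipliers $r,k$ for which $\tau-3rQ+3km$ has zero derivative under the first kind and nonnegative derivative under the second. This is (a). Decreasing $m$ with $Q=0$ shows that $k\ge h(\eps)$, and if $\eps<\eps_0$ we may also increase $m$. Since $k>0$, part (a) gives $r>0$.

For a type $f$ and a set $Z$,
\begin{equation}\label{expand}
b(f+\theta\one_Z)=k+2\theta\int_ZM(f,W_u)\,d\mu+\theta^2b(Z).
\end{equation}
So, almost everywhere, $f(u)=1$ where $M(f,W_u)>0$ and $f(u)=0$ where $M(f,W_u)<0$. Hence $W(u,v)M(W_u,W_v)=M^+(W_u,W_v)$.

Now let $\int\phi\,d\mu=\int\phi x^2\,d\mu=0$. Replace $\mu$ by $(1+\theta\phi)\mu$ and $x$ by $x+\theta\psi$, and restore $Q=0$ by a further change of $\mu$ of order $\theta^2$ that keeps $m$. The coefficient of $\theta^2$ in $-(\tau-3rQ)/3$ is
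\[
\iint\phi(u)\phi(v)M^+(W_u,W_v)\,d\mu\,d\mu+r\bigl(2\langle W(\phi x),\psi\rangle-\|\psi\|^2+e(\psi)\bigr),
\]
and it must be nonpositive. Concentrate $\phi$ on shrinking neighborhoods of the types in the support of $\delta$, with an $o(1)$ correction to keep the two constraints. This gives (\ref{second}). For $\psi=xz$ the bracket in (\ref{second}) equals
\[
2\int z^2\,d\xi-\frac12\iint W(u,v)(z(u)-z(v))^2\,d\xi\,d\xi\ \ge\ \int z^2\,d\xi. \qedhere
\]
\end{proof}

Since $e(V)\le m$, part (a) gives, for every type $f$,
\begin{equation}\label{basic}
r\le k+e(V)\le k+m,\qquad k\le rx_f^2 .
\end{equation}
We shall also use the following identity for disjoint sets $Z,Z_1,Z_2$:
\begin{equation}\label{swap}
b(Z)+b(Z\cup Z_1\cup Z_2)-b(Z\cup Z_1)-b(Z\cup Z_2)=2b(Z_1,Z_2).
\end{equation}

Call distinct types $f,g$ \emph{linked} if $M(f,g)\le0$, and call $f$ \emph{independent} if $M(f,f)<0$. A type $f$ is \emph{low} if it is linked to some $g$ with $x_g>x_f$, and \emph{high} if it is linked to some $g$ with $x_g<x_f$.

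\begin{lemma}\label{structure}
Every link joins a low type and a high type, and no type is both. Every type $f$ is the indicator of a set $N(f)$. Its complement $T(f)$ consists of the vertices whose types are linked to $f$, together with the class of $f$ if $f$ is independent. Low types are independent. The class $A$ of an independent type $g$ has positive mass, and every type $f$ satisfies
\begin{equation}\label{margin}
|M(f,g)|\ge r|A|x_g^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{second2}), if $\delta$ is admissible and $\sum\delta_f\delta_gM^+(f,g)\ge0$, then $z=0$. Taking $\delta=(1,-1)$ shows that linked types have different values of $x$.

Suppose that $g$ is linked to $f$ and $f'$, with $x_f>x_g>x_{f'}$. Choose $\theta\in(0,1)$ with $x_g^2=\theta x_f^2+(1-\theta)x_{f'}^2$. The coefficients $\theta,-1,1-\theta$ on $f,g,f'$ give
\[
x_gg=\theta x_ff+(1-\theta)x_{f'}f'\le\theta x_f+(1-\theta)x_{f'}<x_g .
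\]
So $g$ can be scaled up, contrary to Lemma~\ref{var}(a). This proves the first assertion. In particular no three types are pairwise linked.

As $M$ is continuous, it follows that an independent type $g$ is an isolated point among the types. So its class $A$ has positive mass. Also $W=0$ on $A\times A$, and $b(A)=r\xi(A)^2>0$. By (\ref{expand}) with $Z=A$, every type takes the value $0$ or $1$ on $A$, and (\ref{margin}) holds.

If $f\ne g$ are not independent, then $\langle f,g\rangle<\|f\|\|g\|\le rx_fx_g$. The first inequality is strict because proportional types are equal by Lemma~\ref{var}(a). Thus $M(f,g)\ne0$ for all distinct types, which determines each type outside its own class.

Let $f$ be a non-independent type whose class has positive mass, and let $c$ be the value of $f$ on it. By (\ref{expand}), $c\ne0$. Suppose $c<1$. Take $\phi=\pm1$ with mean zero on the class and $\phi=0$ elsewhere, so that $W\phi=0$. For small $\theta>0$, the graphon $W-\theta\phi\otimes\phi$ has the same largest eigenvalue and smaller $\tau$. So $c=1$.

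Finally, if $j$ is low and linked to $i$, then $rx_j^2<rx_ix_j\le|N(i)\cap N(j)|\le|N(j)|$. So $j$ is independent.
\end{proof}

For a low type $j$, let $P_j$ be the set of types linked to $j$. We identify sets of types with the corresponding sets of vertices. For $0<s<X$ define
\[
E(s,X)=\frac{s^2+sX-X^2}{(X-s)(X+s)^2}=\frac1s\Bigl(\frac1{(1-\kappa)(1+\kappa)^2}-1\Bigr),\qquad \kappa=\frac sX .
\]

\begin{lemma}\label{pair}
Let $j\ne l$ be low types, $s=x_j$, $s'=x_l$ and $O=P_j\cap P_l$. Then $rss'\le1$, and neither of $P_j,P_l$ contains the other. If $i\in P_j\setminus P_l$, $i'\in P_l\setminus P_j$, $X=x_i$ and $X'=x_{i'}$, then
\[
E(s,X)+E(s',X')\le-\frac{2|O|(1/r-ss')}{(X^2-s^2)(X'^2-s'^2)}\le0 .
\]
\end{lemma}

\begin{proof}
Let $A=N(j)\setminus N(l)$ and $B=N(l)\setminus N(j)$. By (\ref{swap}) we have $b(A,B)\le0$, so $r\xi(A)\xi(B)\le|A||B|$. Since $x\ge s'$ on $A$ and $x\ge s$ on $B$, we get $rss'\le1$. If $P_j\subseteq P_l$ and $i\in P_j$, then
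\[
rx_is'\le|N(i)\cap N(l)|\le|N(j)\cap N(l)|<rss',
\]
which contradicts $x_i>s$.

Put $\beta=1/(X^2-s^2)$ and $\beta'=1/(X'^2-s'^2)$. Apply (\ref{second2}) with coefficients $\beta,-\beta,-\beta',\beta'$ on $i,j,i',l$. Let $L=T(i)\setminus T(j)$, $L'=T(i')\setminus T(l)$ and $R=L\cap L'$; these sets consist of low types. Write $\rho=1/(X+s)$ and $\rho'=1/(X'+s')$. No type in $\{i,j\}$ is linked to a type in $\{i',l\}$, so
\[
\sum\delta_f\delta_gM^+(f,g)\ge-2\beta\beta'M(i-j,\,i'-l)=-2r\rho\rho'+2\beta\beta'(|O|+|R|).
\]
Moreover $z=z_1-z_2$, where $z_1=\beta(Xi-sj)=\rho+\beta(s\one_{T(j)}-X\one_{T(i)})$ and $z_2$ is defined likewise. Using $\xi(z_1)=\xi(z_2)=1$ and $\xi(N(i)\cap N(j))=s-\xi(L)$, we obtain
\begin{align*}
\xi(z_1^2)&=E(s,X)+2\rho+2\beta^2Xs\,\xi(L),\\
\xi(z_1z_2)&=\rho+\rho'-\rho\rho'+\beta\beta'\bigl(ss'\xi(O)+XX'\xi(R)\bigr).
\end{align*}
By the AM--GM inequality and $\xi\le\mu$, inequality (\ref{second2}) now yields
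\[
E(s,X)+E(s',X')+2\beta\beta'\Bigl(|O|\bigl(\tfrac1r-ss'\bigr)+\xi(R)\bigl(2\sqrt{XX'ss'}+\tfrac1r-XX'\bigr)\Bigr)\le0 .
\]
Let $u=\min\{s,s'\}$. By (\ref{basic}), $u^2\ge k/(k+m)\ge0.6\eps/(1+1.6\eps)\ge\eps^2$, and so $1/r\ge(1-u^2)/m\ge1-u$. Hence the coefficient of $\xi(R)$ is at least $uXX'>0$.
\end{proof}

The last lemma is elementary.

\begin{lemma}\label{quartic}
Let $m\le2$, let $r$ be any real number, and put $\Phi(a)=2a(m-a)-r(1-(1+a)^{-2})$. If $a_1>a_2>0$ and $\Phi(a_1)=\Phi(a_2)\ge0$, then
\[
\sum_{i=1}^2\frac{\Phi'(a_i)}{(1-(1+a_i)^{-2})^2}>0 .
\]
\end{lemma}

\begin{proof}
Comparing coefficients gives $(1+a)^2(\Phi(a)-\Phi(a_1))=-2(a-a_1)(a-a_2)(a^2+Ba+C)$, where $B=a_1+a_2+2-m>a_1$ and $C\ge0$. So the sum equals $2(a_1-a_2)(F(a_2)-F(a_1))$, where
\[
F(a)=\Bigl(1+\frac Ba+\frac C{a^2}\Bigr)\frac{(1+a)^2}{(2+a)^2}.
\]
For $0<a\le B$ we have $F'/F\le-\frac1{2a}+\frac2{(1+a)(2+a)}<0$.
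\end{proof}

The proof of Theorem~\ref{main} has four steps.
\begin{itemize}
\item[$\spadesuit$] Two low types would force $k<h(\eps)$; see Claims \ref{c1}--\ref{c4}.
\item[$\heartsuit$] If there is exactly one low type, then $W$ has the shape of $G_2$; see Claims \ref{c5}--\ref{c7}.
\item[$\clubsuit$] If there is none, then $W$ has the shape of $G_1$ or $G_3$; see Claim \ref{c8}.
\item[$\diamondsuit$] We compare the candidates and find that $k>h(\eps)$ in every case, so that $\eps=\eps_0$; see Claim \ref{c9}.
\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{sec4}

\subsection*{Step 1: there is at most one low type}

Suppose that $j\ne l$ are low, with $u=x_j\le v=x_l$. One of the two values of $E$ in Lemma~\ref{pair} is nonpositive, so $u\le(\sqrt5-1)/2<0.62$. Let $S=N(j)$ and $S'=N(l)$. Partition $V$ into
\[
Y=S\cap S',\qquad A=S\setminus S',\qquad B=S'\setminus S,\qquad O=P_j\cap P_l .
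\]
Thus $A$ consists of the class of $l$ and the high types in $P_l\setminus P_j$.

Put $y=1-x$ and $\gamma=y/x$, so that $d\mu=(1+\gamma)\,d\xi$. In this step all integrals are taken with respect to $\xi$. Let
\[
\eps_Z=\int_Z\gamma=|Z|-\xi(Z),\qquad J(Z)=\iint_{Z\times Z}W\cdot(\gamma\otimes\gamma),
\]
and note that $\eps_V=\eps$. For a vertex of $S$, let $y_S\le\min\{y,u\}$ be the $\xi$-measure of its non-neighbors in $S$, and put $g=y_S(1+2\gamma)-2u\gamma$. Then
\begin{equation}\label{gbound}
g\le\gamma(1+y-2u)\qquad\text{and}\qquad g\le u ,
\end{equation}
and the two bounds agree at $y=u$. Define $y_{S'}$ and $g'$ on $S'$ in the same way, and extend $g$ and $g'$ by zero. Expanding $d\mu\,d\mu$ gives
\[
e(V)=1+\int y+J(V),\qquad e(S)=u^2-\int g+J(S).
\]
Since $k=ru^2-e(S)$ and $r\le k+e(V)$, it follows that
\begin{align}
(1-u^2)k&\le u^2\Bigl(\int y+J(V)\Bigr)+\int g-J(S),\label{single}\\
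(1-u^2)(r-1)&\le\int y+J(V)+\int g-J(S).\label{rbound}
\end{align}

\begin{claim}\label{c1}
$k\ge0.6\eps+0.02$, $u\ge0.26$ and $r\le1.6$.
\end{claim}

\begin{proof}
Let $T=T(j)$. By AM--GM, $\int_Ty+J(T)\le\int_T(y+x\gamma^2)=\eps_T$. Hence
\begin{equation}\label{outside}
\int_Ty+J(V)-J(S)\le\eps_T(1+2\eps_S).
\end{equation}
Use the first bound in (\ref{gbound}) for $y\le u$ and the second for $y\ge u$. This gives $u^2y+g\le(1-u)(1+u^2)\gamma$ on $S$.

Suppose that $\eps\le1/12$. Then (\ref{single}) gives
\[
k\le\frac{1+u^2}{1+u}\,\eps_S+0.73\,\eps_T\le\eps .
\]
Since $k\ge h(\eps)\ge0.96\eps$, we must have $u<0.044$, and then $k<0.003$ by (\ref{basic}). But $k^2\ge h(\eps)^2=0.0768\eps\ge0.0768k$, a contradiction.

Therefore $k\ge\max\{0.08,\,0.6\eps+0.02\}$, and $u^2\ge k/(k+m)\ge3k/(2.9+8k)>0.26^2$.

Finally, $y+g\le(2-2u)\gamma$ on $S$. By (\ref{rbound}), (\ref{outside}) and $\eps_T\le1/3-\eps_S$,
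\[
(1-u^2)(r-1)\le\tfrac13+\bigl(\tfrac53-2u\bigr)\eps_S-2\eps_S^2\le\tfrac13+\tfrac18\bigl(\tfrac53-2u\bigr)^2\le0.6(1-u^2).
\]
By convexity, the last inequality needs checking only at $u=0.26$ and $u=0.62$.
\end{proof}

Write $\sigma=u^2+v^2$, $D=2-\sigma$, $w=u+v$ and $d=v-u$. Also put $x_0=1.15v+0.09$ and $y_0=1-x_0$.

\begin{claim}\label{c2}
We have $\sigma\le0.77$ and
\begin{equation}\label{Obound}
|O|\le(0.73-0.95\sigma)\,\frac{1-\sigma+(uv)^2}{0.625-uv}.
\end{equation}
If $\sigma\ge1/2$, then the fraction is at most $1.58$ and $|O|\le1.5(0.77-\sigma)$. If $v\ge1/2$, then $y\le y_0$ on $P_l\setminus P_j$, the class of $l$ has $\xi$-measure at most $y_0$, and $v<0.8$.
\end{claim}

\begin{proof}
On $(0,1)$, the function $(1-\kappa)(1+\kappa)^2$ has its maximum $32/27$ at $\kappa=1/3$ and decreases afterwards. So $E(s,X)\ge-5/(32s)$ always, and $E(s,X)\ge E(s,1)$ when $1/3\le s<X\le1$. It follows that
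\[
E(s,X)\ge1.9s^2-0.73\qquad(0.26\le s<X\le1).
\]
Indeed, on $[0.26,1/3]$ the convex function $5/(32s)+1.9s^2$ is below $0.73$ at both ends. For $s\ge1/3$ we need
\[
1.9s^5+1.9s^4-2.63s^3-1.63s^2+1.73s-0.27\ge0 .
\]
Dividing this polynomial by $(s-0.64)^2$ leaves a quotient and a remainder that are both positive on $[1/3,1]$.

Lemma~\ref{pair} and $r\le1.6$ now give $1.9\sigma\le1.46$ and (\ref{Obound}). The fraction increases with $uv\le\sigma/2$, and $(1-\sigma/2)^2/(0.625-\sigma/2)\le1.58$ for $\sigma\in[0.5,0.77]$.

Let $v\ge1/2$ and $i'\in P_l\setminus P_j$. Then $v<0.84$, and Lemma~\ref{pair} gives $E(v,x_{i'})\le5/(32u)<0.601$. On the other hand $E(v,x_0)>0.601$, because
\[
\bigl(x_0^3-(1+0.601v)(x_0-v)(x_0+v)^2\bigr)/v
\]
is a concave cubic on $[0.5,0.84]$ that is positive at both ends. Hence $x_0<x_{i'}\le1$. The remaining assertions follow, since $T(i')$ contains the class of $l$.
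\end{proof}

Add (\ref{single}) to the same inequality for $l$. In $\sigma J(V)-J(S)-J(S')$, only the pairs between $A$ and $B$ and the pairs meeting $O$ have a positive coefficient. Using $k\ge0.6\eps+0.02$ and $\eps\le1/3$, we get
\begin{equation}\label{budget}
0.02D\le\Gamma+G_Y+G_O,\qquad \Gamma:=G_A+G_B+2\sigma\eps_A\eps_B,
\end{equation}
where
\begin{align*}
G_Z&=\int_Z(\sigma y-0.6D\gamma+g+g')\qquad(Z=A,B,Y),\\
G_O&=\int_O(\sigma y-0.6D\gamma)+\sigma\bigl(\tfrac23\eps_O-\eps_O^2\bigr).
\end{align*}
Let $\eta=\xi(Y)$. We call the pair $j,l$ \emph{exceptional} if $\sigma\le0.65$ and $\eta>1.6uv-0.2$.

\begin{claim}\label{c3}
(a) $G_O\le0.0056$. Moreover, $G_O\le0.0047$ if $\sigma\le0.65$, and $G_O\le0$ if $\sigma\le0.5$.

(b) $G_Y\le0.01D$ if the pair is exceptional, and $G_Y\le0$ otherwise.
\end{claim}

\begin{proof}
(a) We may assume $|O|>0$. By Cauchy--Schwarz, $\int_Ox\ge\xi(O)^2/|O|$, that is, $\int_Oy\le\eps_O-\eps_O^2/|O|$. Thus
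\[
G_O\le\bigl(\tfrac{34}{15}\sigma-1.2\bigr)\eps_O-\sigma(1+1/|O|)\eps_O^2 .
\]
This is nonpositive for $\sigma\le9/17$. For larger $\sigma$, maximizing over $\eps_O$ and using Claim~\ref{c2} gives
\[
G_O\le\frac{(\frac{34}{15}\sigma-1.2)^2\cdot1.5(0.77-\sigma)}{4\sigma(2.155-1.5\sigma)} .
\]
The denominator is at least $2.88$. The numerator is at most $0.016$, and it is at most $0.0135$ for $\sigma\le0.65$.

(b) On $Y$ we have $y_S+y_{S'}\le y+\min\{y,\eta\}$. The resulting bound for the integrand divided by $\gamma$ is largest at $y=\eta$. Hence
\[
G_Y\le(D\eta-b_0)\eps_Y,\qquad b_0:=2w-1.6\sigma-0.8 .
\]

Let $\sigma\ge0.65$. Since $\eta=w-1+\xi(O)$, we have
\[
b_0-D\eta\ge1.2-1.6\sigma+\sigma(w-1)-1.35|O| .
\]
Substitute (\ref{Obound}) and $w=\sqrt{\sigma+2uv}$. For fixed $\sigma$, the result is concave in $uv\in[0.19,\sigma/2]$. At $uv=0.19$ the subtracted term is at most $1.2(0.73-0.95\sigma)$, and $w-1\ge0.48(\sigma-0.62)$. At $uv=\sigma/2$ it is at most $2.14(0.73-0.95\sigma)$, and $w-1\ge0.14$. In both cases the expression is positive for $\sigma\in[0.65,0.77]$. So $G_Y\le0$.

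Let $\sigma\le0.65$. We claim that $b_0\ge D(1.6uv-0.2)$. For fixed $\sigma$ the difference is concave in $uv$, so we may assume that $u=v$ or $u=0.26$. The difference is then at least
\[
3.2v^4-6.8v^2+4v-0.4\qquad\text{or}\qquad0.416v^3-1.8v^2+1.196v-0.002,
\]
with $v\in[0.26,0.571]$ or $v\in[0.26,0.764]$, respectively. Each polynomial is concave on its interval and positive at both ends.

So $G_Y\le D(\eta-1.6uv+0.2)\eps_Y$, which is nonpositive unless the pair is exceptional. Finally, $M(j,l)>0$ gives $\eta+\eps_Y=|Y|\le1.6uv$, and therefore $G_Y\le D(0.2-\eps_Y)\eps_Y\le0.01D$.
\end{proof}

\begin{claim}\label{c4}
$\Gamma+G_O\le0.0242$. If the pair is exceptional, then $\Gamma+G_O\le0.0134$.
\end{claim}

\begin{proof}
On $A$ we have $y\le1-v$, and by (\ref{gbound}) the integrand of $G_A$ is at most
\begin{equation}\label{onA}
\gamma\bigl(1.6\sigma-0.2-2u+(1-\sigma)y\bigr).
\end{equation}
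For $y\ge u$, the second bound in (\ref{gbound}) allows us to replace $y$ by $u$ in the bracket. The same applies to $B$. So $G_A\le-F_A\eps_A$ and $G_B\le-F_B\eps_B$, where
\begin{align*}
F_A&=0.2+2u-1.6\sigma-(1-\sigma)\min\{u,1-v\},\\
F_B&=0.2+2v-1.6\sigma-(1-\sigma)\min\{v,1-u\}.
\end{align*}
Direct expansion gives $F_B-F_A=(1+\sigma)d$ and
\[
F_A+F_B+1.1d^2-0.3=\begin{cases}(1-w)(0.1+1.1w-\sigma),&w\le1,\\ (w-1)(1.9-\sigma-1.1w),&w\ge1.\end{cases}
\]
As $w\le\sqrt{2\sigma}$, we obtain $F_A+F_B\ge f_0-1.1d^2$, where $f_0=0.299$ for $\sigma\le0.65$ and $f_0=0.243$ otherwise. Define $d_0>0$ and $c_0$ by $c_0=(1+\sigma)d_0=f_0-1.1d_0^2$. We have the following bounds.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\sigma\le0.5$ & $0.5<\sigma\le0.65$ & $0.65<\sigma\le0.77$\\
\midrule
$d_0\ge$ & $0.176$ & $0.163$ & $0.127$\\
$c_0\ge$ & $0.237$ & $0.264$ & $0.222$\\
$\max_{t\ge0}\bigl(2\sigma t(\frac13-t)-c_0t\bigr)\le$ & $0.0024$ & $0.0056$ & $0.014$\\
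\bottomrule
\end{tabular}
\end{center}

\textbf{Case 1.} $F_A\ge0$.

Then $F_A+F_B\ge\max\{f_0-1.1d^2,(1+\sigma)d\}\ge c_0$. Taking $t=\min\{\eps_A,\eps_B\}$, we see that $\Gamma$ is bounded by the last row of the table. Claim~\ref{c3}(a) finishes this case.

\medskip
\textbf{Case 2.} $F_A<0$.

Then $v>1/2$, since otherwise $F_A\ge0.2+u-(u^2+0.25)(1.6-u)>0$. Also $d>d_0$, and so $2F_B\ge f_0-1.1d^2+(1+\sigma)d\ge2c_0$; here we use $1.1(d+d_0)\le1$. Thus
\begin{equation}\label{cross}
G_B+2\sigma\eps_A\eps_B\le\eps_B(2\sigma\eps_A-c_0).
\end{equation}
For $\sigma\le0.5$ this is at most $0.0024$.

For $\sigma>0.5$ we show that (\ref{cross}) is nonpositive. Let $d_1$ be the tabulated lower bound for $d_0$. Then $\sigma\le v^2+(v-d_1)^2$, so $v\ge0.574$ in the second column and $v\ge0.63$ in the third. Claim~\ref{c2} and $\xi(A)\le1-v$ give $\eps_A\le y_0(1/v-v/x_0)$. Hence
\[
2\sigma\eps_A\le2\bigl(v^2+(v-d_1)^2\bigr)\,y_0\,\bigl(1/v-v/x_0\bigr).
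\]
The right side decreases in $v$, as its three factors have logarithmic derivatives at most $4.1$, $-4.5$ and $0$. Its values at the two left ends are below $0.244$ and $0.197$, and so below $c_0$. By Claim~\ref{c3}(a), it remains to prove that $G_A\le0.0186$, and that $G_A\le0.0087$ for an exceptional pair.

The bracket in (\ref{onA}) increases in $y$, and it decreases in $u$ for $u\le0.62$. Put $y=y_0$ and $u=0.26$. On the high types in $A$, the integrand is then at most
\[
\frac{y_0}{x_0}\bigl(1.15v^3+0.69v^2-1.07226v+0.236644\bigr)\le0.029 .
\]
(For $v\ge1/2$ the maximum of this function is $0.0285\ldots$, near $v=0.653$.)

On the class of $l$ we have $y=q:=1-v$ and $y_S=\xi(A)\le\min\{u,q\}$. The integrand there is
\[
g_l=\sigma q-0.6D\gamma+\xi(A)(1+2\gamma)-2u\gamma,\qquad\gamma=q/v .
\]
With $\min\{u,q\}$ in place of $\xi(A)$, this increases in $u$ up to $u=q$ and decreases on $[q,0.62]$. So
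\[
g_l\le-2v^3+2.8v^2-1.6v+1.4-0.6/v\le0.763v-0.423,
\]
by concavity and the tangent at $v=0.675$. Therefore $y_0g_l\le0.0125$. The class of $l$ has $\xi$-measure in $[0,y_0]$, and $\xi(A)\le q$. By linearity,
\[
G_A\le\max\{0.029q,\ 0.0125+0.029(q-y_0)\}\le0.0186 .
\]

Finally, let the pair be exceptional. Then $\xi(A)=u-\eta<0.2+u(1-1.6v)\le0.3$. Since $q>0.2$, we have $uv-(1+q)\eta\le0.24-0.92uv\le q/4$. Hence
\[
g_l/\gamma=\sigma v-0.6D+\frac{uv-(1+q)\eta}{q}\le0.52-0.81+0.25<0,
\]
and $G_A\le0.029\cdot0.3=0.0087$.
\end{proof}

If the pair is not exceptional, then (\ref{budget}) gives $0.02D\le0.0242$, although $D\ge1.23$. If it is exceptional, then (\ref{budget}) gives $0.01D\le0.0134$, although $D\ge1.35$. So there is at most one low type. The notation of Step 1 is not used below.

\subsection*{Step 2: exactly one low type}

Let $j$ be the only low type and let $B$ be its class. Put
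\[
p=|B|,\qquad s=x_j,\qquad P=P_j,\qquad Y=N(j),\qquad X=1-ps=s+\xi(P).
\]
By Lemma~\ref{structure}, vertices of different types are adjacent, except for the pairs between $B$ and $P$. In particular $x\ge1-s$ on $Y$, so $|Y|\le s/(1-s)$. An independent type $i\in P$, with class of mass $p_i$, has $x_i=X-p_ix_i$. There is at most one other type $K$ in $P$, and it has $N(K)=V\setminus B$ and $x_K=X$. In set expressions and in the arguments of $b$, a type in $P$ stands for its class.

\begin{claim}\label{c5}
$P$ contains no independent type.
\end{claim}

\begin{proof}
Take $\psi=xz\one_P/X$ in (\ref{second}). As $P$ is complete multipartite and $x_i+p_ix_i=X$, we have $\|\psi\|^2-e(\psi)\le X^{-1}\int_Pz^2\,d\xi$. So every admissible $\delta$ satisfies
\begin{equation}\label{secondP}
\sum\delta_f\delta_gM^+(f,g)+\frac rX\int_Pz^2\,d\xi\le0 .
\end{equation}
Let $i\in P$ be independent. Both $Y$ and $Y\cup(P\setminus i)$ maximize $b$. So (\ref{expand}) gives
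\begin{equation}\label{avg}
2\int_{P\setminus i}M(i,W_u)\,d\mu=b(P\setminus i),
\end{equation}
and (\ref{swap}) gives $b(Z_1,Z_2)\ge0$ for every partition $Z_1,Z_2$ of $P\setminus i$. For another independent $i'\in P$, applying (\ref{swap}) to $N(i)$ and $N(i')$ gives $b(i,i')\le0$.

\medskip
\textbf{Case 1.} $P$ is a union of independent classes, up to a null set.

There are at least two classes, since $x_i>s$. If there are at least three, the two inequalities above force $b(i,i')=0$, that is, $rx_ix_{i'}=1$, for all pairs. So all classes have the same mass. If there are two, then (\ref{avg}) gives $p_ix_i^2=p_{i'}x_{i'}^2$, that is, $x_i(X-x_i)=x_{i'}(X-x_{i'})$. As $x_i+x_{i'}=X+s$, the masses are again equal.

In both cases (\ref{avg}) yields $M(i,i')=rp_ix_i^2/2$. But (\ref{secondP}) with $\delta=(1,-1)$ on $i,i'$ gives $M(i,i')\ge rp_ix_i^3/X$. This contradicts $x_i>X/2$.

\medskip
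\textbf{Case 2.} The class of $K$ has positive mass.

Now $Y\cup P$ also maximizes $b$, so $b(i,P\setminus i)\ge0$. Hence $b(i,K)\ge0$, that is, $rXx_i\ge1$. Since $M(K,j)\le0$, we have $rXs\le|Y|\le s/(1-s)$. So $x_i\ge1-s$.

Comparing $N(K)$ with $N(i)$ in (\ref{expand}) gives $M(K,i)=M_0:=rp_ix_i^2/2$. Also
\[
M(K,K)=M_0+p_i(rXx_i-1)\ge M_0 .
\]
By (\ref{margin}) and (\ref{avg}), $2M_0(x_i-s)/X\le r(x_i-s)^2$, which simplifies to $Xs\le x_i^2$. So $\rho=x_i/X$ and $\kappa=s/X$ satisfy $1-\rho\le\kappa\le\rho^2$. In particular $\rho^2>3/8$.

Use (\ref{secondP}) with coefficients $\beta,-1,1-\beta$ on $i,K,j$, where $\beta=(1-\kappa^2)/(\rho^2-\kappa^2)$. With $\zeta=\beta\rho-1$, it gives
\[
(1-\rho)(\rho/2-\zeta)+\zeta^2(\rho-\kappa)\le0 .
\]
Here $\zeta(\rho-\kappa)=(1-\rho)(1-\theta)$, where $\theta=\kappa(1-\kappa)/(\rho+\kappa)\le1/4$. Thus $\rho/2\le\zeta\theta$, and $\kappa\le\rho^2$ gives $\zeta\le(1-\theta)/\rho$. So $\rho^2\le2\theta(1-\theta)\le3/8$, a contradiction.
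\end{proof}

Hence $P$ is a clique with a single type $K$. Let $c=|P|$, $\kappa=s/X=1-c$ and $\omega=-M(K,j)=|Y|-rXs$. The equality $b(Y)=b(Y\cup P)$ and (\ref{margin}) give
\begin{equation}\label{star}
rX(X+s)=c+2|Y|,\qquad rX^2=1+2\omega/c,\qquad 2\omega\ge rps^2 .
\end{equation}
In particular $X^2c>ps^2$, which is equivalent to $X>\kappa$.

\begin{claim}\label{c6}
$Y$ is a union of independent classes of equal mass.
\end{claim}

\begin{proof}
Let $\delta$ be admissible and $\bar z=\sum\delta_fx_f\one_{T(f)}$. Let $U$ be the operator with kernel $1-W$, and put $M^-=M^+-M$. Take $\psi=-\zeta$ in (\ref{second}) and drop the term $r(\sum\delta_fx_f-\int\zeta\,d\mu)^2$. We get
\begin{equation}\label{secondU}
\sum\delta_f\delta_gM^-(f,g)-\Bigl\|\sum\delta_f\one_{T(f)}\Bigr\|^2+r\bigl(2\langle\bar z,\zeta\rangle-\langle\zeta,\zeta+U\zeta\rangle\bigr)\le0 .
\end{equation}
We choose $\zeta$ with $\zeta+U\zeta=\bar z$. The left side is a sum of separate contributions from $B\cup P$ and from each class in $Y$. Note that admissibility means $\sum\delta_f=\sum\delta_f(1-x_f^2)=0$.

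Put $\delta_K=\beta_1:=1-s^2$ and $\delta_j=-\beta_2:=-(1-X^2)$. These two coefficients satisfy the second condition on their own. On $B$ we have $\zeta=\beta_1X^2-\beta_2s^2$, and on $P$ we have $\zeta=-\beta_1pX^2-\beta_2sX$. By (\ref{star}), the contribution of $B\cup P$ is $C_0+\omega C_1$, where
\begin{gather*}
C_0=\Lambda-(\beta_1-\beta_2)^2p-\beta_2^2c,\qquad C_1=\beta_2^2-2\beta_1\beta_2+2\Lambda/c,\\
X^2\Lambda=\beta_2^2s(X-s^2)-2\beta_1\beta_2Xs^2p+\beta_1^2X^3p .
\end{gather*}
Substituting $ps=1-X$ and $s=\kappa X$ gives
\[
C_0=p^2sXc\bigl((1+X)^2-X(1-\kappa)(1+\kappa)^2\bigr)>0 .
\]
Consequently,
\[
C_1>\beta_2^2+2(\beta_1-\beta_2)\bigl((\beta_1-\beta_2)p/c-\beta_2\bigr)=\beta_2^2+2(\beta_1-\beta_2)pX(X-\kappa)>0 .
\]

A non-independent type in $Y$ has $T(f)=\varnothing$ and $x_f=1$. Giving it the coefficient $\beta_2-\beta_1$ makes $\delta$ admissible and adds nothing to (\ref{secondU}), a contradiction.

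An independent type $f$ in $Y$, with class of mass $a$, has $x_f=1/(1+a)$. In the notation of Lemma~\ref{quartic},
\begin{equation}\label{atom}
\Phi(a)=k-b(V)\ge0,
\end{equation}
and the contribution of $f$ to (\ref{secondU}) is $\delta_f^2(m-2a-rx_f^3)=\delta_f^2\Phi'(a)/2$. Suppose that two such types $f,g$ have classes of different masses. A suitable multiple of $\bigl((1-x_f^2)^{-1},-(1-x_g^2)^{-1}\bigr)$ makes $\delta$ admissible. By Lemma~\ref{quartic} its contribution is positive, again a contradiction.
\end{proof}

\begin{claim}\label{c7}
$Y$ is a single class.
\end{claim}

\begin{proof}
Suppose that $Y$ has at least two classes, each of mass $a$ and $\xi$-measure $t=a/(1+a)\le s/2$. Put $q=1-s$, $\eta=1-(1-t)/X$ and $\theta=\eta X/t$, so that $ps=(1-\theta)t$. From (\ref{star}) and $|Y|=s/(1-t)$ we get
\[
1-rX(1-t)=\frac{\omega}{|Y|}=\frac{\eta c}{2-c}.
\]
In particular $0<\theta<1$.

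Lemma~\ref{var}(a) for $K$ and for a class of $Y$ gives $r(X^2-(1-t)^2)=2a(m-a)-2p|Y|$. Multiply this by $1-t$ and substitute $\eps=sa+ps(q/s+c)$. The result is
\begin{equation}\label{balance}
2L=2(1-\theta)L_1+\theta^2L_2,
\end{equation}
where
\[
L=\frac q{1-t},\qquad L_1=\frac qs+c,\qquad L_2=\frac1X\Bigl(1+\frac{c(2-\eta)}{2-c}\Bigr).
\]
We show that the right side of (\ref{balance}) is the larger one. Note that $q=1-X+cX$.

Let $s\le2/3$. Then $q\ge t$, so $c\ge\eta$ and $L_2\ge(1+c)/X>1+q$. From $X>\kappa$ we get $c>1-\sqrt s$, so $L_1>2q$. Hence the right side exceeds
\[
4q(1-\theta)+\theta^2(1+q)\ge\frac{4q}{1+q}\ge2L .
\]

Let $s>2/3$. Since $sa\le\eps\le1/3$, we have $1-t\ge3s/(1+3s)$ and $\eta\le t\le1/3$. The inequality in (\ref{star}) reads $2\theta c\ge(1-\theta)(2-c-\eta c)$. So $1-\theta\le c$, and $q\le4c/3$. Also $L_2\ge(1+5c/6)/X\ge1+5q/6$. Therefore
\[
\frac{L_1}L\ge\frac{3+2.25s}{1+3s},\qquad\frac{L_2}L\ge\frac23\Bigl(\frac1q+\frac56\Bigr).
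\]
These ratios are at least $1.44$ and $2.55$ for $s\le3/4$, and at least $1.31$ and $3.2$ for $s\ge3/4$. Both $2.88(1-\theta)+2.55\theta^2$ and $2.62(1-\theta)+3.2\theta^2$ exceed $2$ for all $\theta$. This contradicts (\ref{balance}).
\end{proof}

Thus $W$ has the shape of $G_2$, with $|Y|=s/q$ and $q=1-s$. Lemma~\ref{var}(a) gives $k=rs^2=rq^2-c^2$, so $s<1/2$. Together with (\ref{star}), this yields
\begin{equation}\label{curve}
\Bigl(1-\frac sX\Bigr)(X^2-q^2)=\frac{2s(1-2s)}{q},
\end{equation}
\begin{equation}\label{curve2}
\eps=\frac sq+\frac{1-X}s-\frac sX,\qquad k=\frac{s^2c^2}{1-2s}=\frac{\kappa^2(1-\kappa+2s/q)}{1+\kappa},\qquad \tau=c^3+\frac{3sc^2}q .
\end{equation}

\subsection*{Step 3: no low type}

Put $s_0=2-\sqrt3$ and $\eps_2=s_0^2/(1-s_0)=1/\alpha_2-1=0.0980\ldots$. Let $\tau_1(\eps)$ and $\tau_3(\eps)$ be the values of $\tau$ for the limits of $G_1$ and $G_3$.

\begin{claim}\label{c8}
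We have $\tau_3<\tau_1$ on $(0,0.1]$. If there is no low type, then $W$ is the limit of $G_3$ with $\eps\le\eps_2$, or the limit of $G_1$ with $\eps>0.1$. In both cases $k>h(\eps)$.
\end{claim}

\begin{proof}
By Lemma~\ref{structure}, if there is no low type then $W$ is the join of a clique and some independent classes. By (\ref{atom}) there are finitely many such classes. For a join of this kind, with independent classes of masses $a_i$,
\[
\eps=\sum\frac{a_i^2}{1+a_i},\qquad m^3-\tau=\sum(3ma_i^2-2a_i^3).
\]
Fix $\eps$ and maximize the second sum over a fixed number, at least two, of nonnegative variables. Ignore the condition $\sum a_i\le m$ for now.

At a maximum, the positive $a_i$ are roots of $\Phi$ for some multiplier $r$. By Lemma~\ref{quartic} and the second-order condition, they have a common value $a$. The sum is then $\eps(3m-2a)(1+a)$, a concave quadratic in $a$ with vertex at $a^*=(1+3\eps)/4$.

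Let $a_{(\nu)}$ be the value of $a$ for $\nu$ classes. It decreases in $\nu$, and $a_{(2)}\le a^*$ is equivalent to $(1-\eps)(1-3\eps)\ge0$. So $\nu\le2$, and then the ignored condition holds. For $\eps\le0.1$ we have $a_{(1)}+a_{(2)}<2a^*$, because $a_{(1)}+a_{(2)}-3\eps/2$ increases in $\eps$ and is below $0.48$ at $\eps=0.1$. Hence $\tau_3<\tau_1$ there.

For $G_3$, let $s$ be the $\xi$-measure of the independent class $A$. Lemma~\ref{var}(a) gives
\[
\eps=\frac{s^2}{1-s},\qquad r=\frac2{2-s},\qquad k=\frac{s(1-s)^2}{2-s}.
\]
The condition $b(A)=rs^2\le k$ forces $s\le s_0$. At $s=1/4$ we have $\eps=1/12$ and $k=9/112>0.08$. Since $k/\sqrt\eps$ decreases and $k$ increases on $(0,s_0]$, we get $k>h(\eps)$.

For $G_1$ we have $\eps=2a^2/(1+a)$ with $1/4<a\le1/2$. Lemma~\ref{var}(a) gives
\begin{equation}\label{k1}
k=k_1(\eps):=\frac{a(1+5a^2+2a^3)}{(2+a)(1+a)^2}.
\end{equation}
The inequality $k>0.6\eps+0.02$ is equivalent to $0.8a^4+1.38a^3-2.48a^2+0.9a-0.04>0$. This polynomial decreases on $[1/4,1/2]$ and equals $0.0125$ at $a=1/2$.
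\end{proof}

\subsection*{Step 4: comparing the candidates}

\begin{claim}\label{c9}
The solutions of (\ref{curve}) with $s<X<1$, $s<1/2$ and $\eps\le1/3$ correspond bijectively to the values $\eps\in(\eps_2,1/3]$. Write $k_2(\eps)$ and $\tau_2(\eps)$ for the quantities in (\ref{curve2}). There is an $\eps_1\in(\eps_2,0.1202)$ such that $\tau_2<\tau_1$ on $(\eps_2,\eps_1)$ and $\tau_2>\tau_1$ on $(\eps_1,1/3]$. Moreover, $k_2>h$ on $(\eps_2,\eps_1]$.
\end{claim}

\begin{proof}
Equation (\ref{curve}) forces $X>q$, and its left side increases with $X$ in that range. So it determines $X=X(s)$. Putting $X=1$ shows that $X(s)<1$ if and only if $s>s_0$. Logarithmic differentiation and the bound $2q/(X^2-q^2)\ge1/s-1/(2-s)$ give
\begin{equation}\label{Xprime}
-X'\Bigl(\frac s{X(X-s)}+\frac{2X}{X^2-q^2}\Bigr)\ge\frac2{1-2s}-\frac1{X-s}-\frac1q-\frac1{2-s}>0 ,
\end{equation}
where the last inequality uses $X-s>1-2s$ and $s\ge s_0$. So $X$ decreases. Solving (\ref{curve}) gives the following values, rounded to the digits shown.
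\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$s$&$s_0$&0.281&0.295&0.310&0.325&0.340&0.355&0.370\\
\midrule
$X$&1&0.99685&0.99260&0.98688&0.97977&0.97105&0.96043&0.94759\\
$\eps$&0.0981&0.1201&0.1463&0.1775&0.2120&0.2502&0.2922&0.3385\\
$k_2$&0.0829&0.0930&0.1048&0.1190&0.1348&0.1526&0.1727&0.1956\\
$k_1$&0.0945&0.1064&0.1202&0.1367&0.1550&0.1757&0.1989&\\
\bottomrule
\end{tabular}
\end{center}
The expression for $\eps$ in (\ref{curve2}) decreases in $X$. Its partial derivative in $s$ is $q^{-2}-1/X-(1-X)/s^2$, which is positive for $X\ge0.9475$ and $s\ge s_0$. Hence $\eps$ increases along the curve for $s\le0.37$, and $\eps>1/3$ for $s\ge0.37$. This proves the first assertion.

The second formula for $k$ in (\ref{curve2}) shows that $k_2$ increases, and (\ref{k1}) shows that $k_1$ increases on $[\eps_2,1/3]$. In the table, each value of $k_1$ exceeds the next value of $k_2$. Therefore $k_1>k_2$ on $[\eps_2,1/3]$.

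Along either family, every type satisfies $e(f)=rx_f^2-k$, and the largest eigenvalue stays equal to $1$. The first variations in the proof of Lemma~\ref{var} then give $d\tau/d\eps=-3k$. So $\tau_2-\tau_1$ is strictly increasing. It is negative at $\eps_2$, where $\tau_2=\tau_3$. At $s=0.281$ we have
\[
X\approx0.996850,\qquad \eps\approx0.120143,\qquad \tau_2\approx0.974940>0.974898\approx\tau_1 .
\]
This gives $\eps_1$; numerically, $\eps_1\approx0.1191$.

For $s_0\le s\le0.281$ we have $X\ge0.9968$. So (\ref{Xprime}) gives $-X'\ge0.196$, and then $d\eps/ds\ge1.45$. Since $dc/ds\le-1$,
\[
\frac{dk_2}{ds}\le k_2\Bigl(\frac2s+\frac2{1-2s}-\frac2c\Bigr)\le0.093\,(11.78-2.73)<0.6\cdot1.45 .
\]
Thus $k_2-0.6\eps$ decreases on this interval, and it exceeds $0.0208$ at $s=0.281$. Also $k_2>0.08$. Hence $k_2>h$.
\end{proof}

We can now finish the proof. If the optimal graphon $W$ has a low type, then $\tau_2(\eps)\le\tau_1(\eps)$, so $\eps\le\eps_1$. By Claims~\ref{c8} and~\ref{c9}, we have $k>h(\eps)$ in every case. Lemma~\ref{var} then gives $\eps=\eps_0$. Consequently, the optimal graphons are exactly those that minimize $\tau$ subject to $\eps=\eps_0$.

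By the same two claims, the minimizer is the limit of $G_3$ if $\eps_0\le\eps_2$. It is the limit of $G_2$ given by (\ref{curve}) if $\eps_2<\eps_0<\eps_1$, and the limit of $G_1$ if $\eps_0>\eps_1$. At $\eps_0=\eps_1$ the minimizers are the last two graphons. Theorem~\ref{main} follows with $\alpha=1/(1+\eps_0)$ and $\alpha_1=1/(1+\eps_1)$, the case $\alpha=1$ being trivial. \qed

\section{Concluding remarks}\label{sec5}

Our argument does not cover $1/2<\alpha<3/4$. The assumption $\eps\le1/3$ is used in several places, most seriously in the numerical estimates of Step 1. It would be useful to exclude a second low type by the second-order condition (\ref{second}) alone.

Theorem~\ref{main} is sharp only up to $o(n^3)$ triangles. Its structural part could be a starting point for exact results in the spirit of \cite{LLP,LPS}. The simplest case seems to be the following.

\begin{problem}
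Let $\delta>0$, let $n$ be large, and let $\delta n\le s\le(1/3-\delta)n$. Does every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(I_s\vee K_{n-s})$ satisfy $t(G)\ge t(I_s\vee K_{n-s})$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, J. Combin. Theory Ser. B 97 (2007) 859--865.

\bibitem{BRTU} J. Breen, A.W.N. Riasanovsky, M. Tait, J. Urschel, Maximum spread of graphs and bipartite graphs, arXiv:2109.03129.

\bibitem{CL} H. Chen, Y. Li, Optimal spectral supersaturation for cliques and odd cycles, arXiv:2610.06038.

\bibitem{CLT} H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746.

\bibitem{Erd} P. Erd\H{o}s, Some theorems on graphs, Riveon Lematematika 9 (1955) 13--17.

\bibitem{FLLM} L. Fang, Y. Li, H. Lin, J. Ma, Spectral supersaturation for color-critical graphs, arXiv:2512.22482.

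\bibitem{Goo} A.W. Goodman, On sets of acquaintances and strangers at any party, Amer. Math. Monthly 66 (1959) 778--783.

\bibitem{Kel} A.K. Kelmans, On graphs with randomly deleted edges, Acta Math. Acad. Sci. Hungar. 37 (1981) 77--88.

\bibitem{LFP} Y. Li, L. Feng, Y. Peng, A spectral Lov\'asz--Simonovits theorem, arXiv:2408.01709.

\bibitem{LLP} Y. Li, L. Lu, Y. Peng, A spectral Erd\H{o}s--Rademacher theorem, Adv. in Appl. Math. 158 (2024), No. 102720.

\bibitem{LPS} H. Liu, O. Pikhurko, K. Staden, The exact minimum number of triangles in graphs with given order and size, Forum Math. Pi 8 (2020), e8.

\bibitem{Lov} L. Lov\'asz, Large Networks and Graph Limits, Amer. Math. Soc., Providence, 2012.

\bibitem{LS} L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph II, in: Studies in Pure Mathematics, Birkh\"auser, 1983, pp. 459--495.

\bibitem{Nik} V. Nikiforov, The number of cliques in graphs of given order and size, Trans. Amer. Math. Soc. 363 (2011) 1599--1618.

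\bibitem{NZ} B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, European J. Combin. 110 (2023), No. 103685.

\bibitem{RS} C. Radin, L. Sadun, Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

\bibitem{Raz} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008) 603--618.

\bibitem{Rei} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016) 683--707.

\bibitem{WL} Q. Wu, Y. Lu, Strict spectral supersaturation for cliques: extremal graphs and sharp thresholds, arXiv:2610.03337.

\bibitem{Zyk} A.A. Zykov, On some properties of linear complexes, Mat. Sbornik 24 (1949) 163--188.

\end{thebibliography}
\end{document}
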